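\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\kk}{\Bbbk}
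\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{A short proof that the categorical half twist is perverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a simply-laced semisimple Lie algebra, and let $\Theta_{w_0}$ be the product of Rickard complexes attached to the longest element of its Weyl group. Halacheva, Licata, Losev and Yacobi proved that $\Theta_{w_0}$ is t-exact up to shift on isotypic categorical representations of $U_q(\fg)$, and perverse on arbitrary ones. We obtain both theorems from one short induction on weights. The proof uses no marked words, canonical bases, projective objects, minimal categorifications or structure theory of $2$-representations. The commutation relations it needs are derived here from a single contracting homotopy.
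\end{abstract}

\maketitle

\section{Introduction}

Chuang and Rouquier attached to every $\fsl_2$ categorification a derived equivalence, the Rickard complex, which lifts the simple reflection \cite{CR}. They showed that on a minimal categorification it has cohomology in only one degree, and that in general it is a perverse equivalence \cite{CRperv}.

Now let $\fg$ be semisimple and simply-laced, and let $\cC=\bigoplus_\mu\cC_\mu$ be an abelian categorical representation of $U_q(\fg)$ in the sense of Khovanov--Lauda and Rouquier \cite{KL,Rou}, over any field. There is a Rickard complex $\Theta_i$ for each simple root, and by a theorem of Cautis and Kamnitzer these satisfy the braid relations \cite{CK}. The longest element $w_0$ of the Weyl group therefore gives an autoequivalence $\Theta_{w_0}$ of $D^b(\cC)$, the half twist. Our purpose is to give a simpler proof of the two main theorems of Halacheva, Licata, Losev and Yacobi about it.

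\begin{TheoremA}[{\cite[Theorem 6.4 and Corollary 6.7]{HLLY}}]
Suppose that $\cC$ categorifies a direct sum of copies of the simple module $L(\lambda)$. For a weight $\mu$ of $L(\lambda)$ put $n=\hgt(\mu-w_0\lambda)$. Then the equivalence
\[
\Theta_{w_0}\bone_\mu[-n]:D^b(\cC_\mu)\to D^b(\cC_{w_0\mu})
\]
is t-exact.
\end{TheoremA}

\begin{TheoremB}[{\cite[Theorem 6.8]{HLLY}}]
Let $0=\cC_0\subset\cC_1\subset\dots\subset\cC_s=\cC$ be any filtration by subrepresentations such that $\cC_k/\cC_{k-1}$ is isotypic, of type $\lambda_k$ say. For every $\mu$, the equivalence $\Theta_{w_0}\bone_\mu$ is perverse for the induced filtrations of $\cC_\mu$ and $\cC_{w_0\mu}$, with perversity $p(k)=\hgt(\mu-w_0\lambda_k)$.
\end{TheoremB}

The Jordan--H\"older and isotypic filtrations of \cite{HLLY} are both of this kind. A precursor of Theorem B for category $\mathcal O$ is due to Losev \cite{Los}.

From \cite{HLLY} we keep the plan of moving Chevalley functors through $\Theta_{w_0}$ and inducting on $n$. In that paper the required relation is deduced from relations of Cautis in ranks one and two, by a calculus of marked words and an induction on the rank. A formula of Kamnitzer and Tingley then determines the shifts. Next, $\Theta_{w_0}$ is computed on the projective objects of a minimal categorification, with the $\fsl_2$ case of Theorem A as an input. Finally, Rouquier's structure theory is used to reach other categories. Two observations let us bypass these steps.

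First, if $\sE_i^{(a)}\sF_i^{(b)}$ is always placed in degree $-b$, as in \cite{CR}, then the relations in ranks one and two take the same form on all weights:
\[
\sE_i\Theta_i\simeq\Theta_i\sF_i[1],\qquad
\Theta_j\Theta_i\sE_j\simeq\sE_i\Theta_j\Theta_i\quad\text{for adjacent } i,j .
\]
No unknown shifts arise, and a textbook induction on length gives the relation for $\Theta_{w_0}$.

Second, we do not compute $\Theta_{w_0}$ on any generating set. We take an arbitrary object $M$ and apply the functors $\sE_i$ to the cohomology of $\Theta_{w_0}M$. By induction they all kill the cohomology in the wrong degrees. An isotypic module has highest weight vectors in only one weight, so this cohomology vanishes. The argument works equally well modulo a subrepresentation, and so it proves Theorems A and B together.

A reader who grants the relations in ranks one and two, as is done in \cite{HLLY}, needs only Sections \ref{sec:w0} and \ref{sec:main}, which take about a page. Those relations are due to Cautis and Kamnitzer \cite[Section 5]{CK} and Cautis \cite[4.6 and 5.2]{Cau}; see also Vera \cite{Vera}. Since everything depends on their exact shifts, we prove them in Sections \ref{sec:acyclic}--\ref{sec:ranktwo}, from the defining relations of the $2$-category. Thus the only facts about Rickard complexes that we quote are the two needed to state the theorems: invertibility and the braid relations. In Section \ref{sec:app} we recover the application to cactus groups given in \cite{HLLY}.

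\section{Background on categorical representations}

\subsection{Notation}
Let $I$ be the Dynkin diagram of $\fg$, with Cartan matrix $(i,j)$, simple roots $\alpha_i$ and Weyl group $W$. For a weight $\mu$ put $\mu_i=\langle\alpha_i^\vee,\mu\rangle$. We write $\hgt$ for the height of an element of the root lattice, and define $i^*\in I$ by $\alpha_{i^*}=-w_0\alpha_i$.

Fix a field $\kk$. A \textbf{categorical representation} is a $2$-representation of the Khovanov--Lauda--Rouquier $2$-category on graded $\kk$-linear abelian categories $\cC_\mu$. The definition used in \cite{HLLY} yields one by \cite[Theorem 1.1]{CL}. The Chevalley functors $\sE_i,\sF_i$ are exact and biadjoint up to grading shift. As in \cite{HLLY}, objects have finite length, only finitely many $\cC_\mu$ are nonzero, and the set $\Irr(\cC)$ of simple objects up to shift gives a basis of the Grothendieck group $[\cC]$, which is a $U_q(\fg)$-module over $\mathbb C(q)$.

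A \textbf{subrepresentation} is a Serre subcategory stable under the Chevalley functors and the grading shift. Given subrepresentations $\cB\subset\cA$, an object of $\cA$ lies in $\cB$ exactly when its class in $[\cA/\cB]=[\cA]/[\cB]$ is zero. We call $\cA/\cB$ \textbf{isotypic of type $\lambda$} if this module is a sum of copies of $L(\lambda)$.

All natural transformations below are homogeneous, and grading shifts do not affect t-exactness. We therefore omit them, and isomorphisms are understood up to grading shift. Cohomological shifts are always displayed. The proofs apply unchanged to ungraded representations.

A bounded complex of exact functors is \textbf{acyclic} if its value on every object is acyclic. We write $\simeq$ between such complexes if they are linked by chain maps with acyclic cones. They then induce isomorphic functors on $D^b(\cC)$.

\subsection{Relations in the $2$-category}\label{sec:rels}
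We collect what we need from \cite{Lau} and \cite[Section 2]{CL}. Fix $i\in I$ and put $\sE=\sE_i$, $\sF=\sF_i$. There are a dot $x$ on $\sE$ and a crossing $\tau$ on $\sE^2$, with mates $y$ on $\sF$ and $\tau$ on $\sF^2$. The two adjunctions provide a cap $\eps:\sE\sF\to\bone$ and a cup $\eta:\bone\to\sE\sF$.

\subsubsection*{Divided powers}
Number the factors of $\sE^a$ from the left and those of $\sF^b$ from the right. The nil Hecke algebra acts on $\sE^a$, normalised so that $x_k\tau_k-\tau_kx_{k+1}=1$. Set $\sE^{(a)}=\bigcap_k\ker\tau_k\subset\sE^a$, and $\sE^{(a)}=0$ for $a<0$. The nil Hecke algebra is $\End_\Lambda(P)$, where $P=\kk[x_1,\dots,x_a]$ and $\Lambda=P^{S_a}$. Hence $\sE^a=P\otimes_\Lambda\sE^{(a)}$, with $\tau_k$ acting on $P$ as a divided difference. In particular
\begin{equation}\label{eq:basis}
\sE\sE^{(a-1)}=\bigoplus_{0\le e<a}x_1^e\,\sE^{(a)} .
\end{equation}
Moreover $\partial_a=\tau_1\cdots\tau_{a-1}$ maps $\sE^{(a-1)}\sE$ to $\sE^{(a)}$, and on $\sE^{(a)}$ we have
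\begin{equation}\label{eq:demazure}
\partial_ax_a^e=0\quad(0\le e<a-1),\qquad \partial_ax_a^{a-1}=(-1)^{a-1}.
\end{equation}
The same holds for $\sF$, with $y$ in place of $x$.

\subsubsection*{The $\fsl_2$ relations}
Put $\eta_r=x^r\sF\circ\eta$ for $r\ge0$. For each weight $\nu$, the clockwise bubbles (real or fake) are endomorphisms $\beta_g$ of $\bone_\nu$ with $\beta_0=1$ and $\beta_g=0$ for $g<0$. With all summation indices nonnegative, they satisfy
\begin{align}
\eps\circ\eta_r&=\beta_{r+1-\nu_i}&&\text{on }\bone_\nu,\label{eq:bubble}\\
\sE\eps\circ\tau\sF\circ\sE\eta_r&=-\sum_{e+g=r-\nu_i}x^e\beta_g&&\text{on }\sE\bone_\nu,\label{eq:curlE}\\
\eps\sF\circ\sE\tau\circ\eta_r\sF&=-\sum_{g+f=r-\nu_i}\beta_gy^f&&\text{on }\bone_\nu\sF,\label{eq:curlF}\\
\sE\eps\sF\circ\tau\tau\circ\sE\eta_r\sF&=-\eta_r\circ\eps+\sum_{e+g+f=r-1-\nu_i}x^e\beta_gy^f&&\text{on }\sE\bone_\nu\sF.\label{eq:bigon}
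\end{align}
Here \eqref{eq:bubble} defines the real bubbles, and \eqref{eq:curlF} is the mate of \eqref{eq:curlE}. For $r=0$, \eqref{eq:curlE} is the curl relation, and \eqref{eq:bigon} is the decomposition of the identity of $\sF\sE\bone_\nu$, rotated by a quarter turn. The general case follows by induction on $r$. Indeed, since $\tau x_2=x_1\tau-1$, raising $r$ by one multiplies the left side of \eqref{eq:curlE} by $x$ and subtracts that of \eqref{eq:bubble}. Likewise it multiplies the left side of \eqref{eq:bigon} by $x$ and subtracts that of \eqref{eq:curlF}. The right sides obey the same recursions.

\subsubsection*{Two colours}
Let $\sG=\sE_j$ with $j\neq i$, and let $z$ be its dot. The crossing $\psi:\sE\sG\to\sG\sE$ is compatible with $\tau$, so it iterates to maps $\psi_a:\sE^{(a)}\sG\to\sG\sE^{(a)}$. Its mate $\sG\sF\to\sF\sG$ is invertible. This mate identifies $\sF^{(b)}\sG$ with $\sG\sF^{(b)}$, and by its definition it identifies
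\begin{equation}\label{eq:mate}
\eps\sG:\sE\sF\sG\to\sG\qquad\text{with}\qquad\sG\eps\circ\psi\sF:\sE\sG\sF\to\sG .
\end{equation}
If $(i,j)=0$ then $\psi$ is invertible. If $(i,j)=-1$ then $\sE\sG\sE\cong\sE^{(2)}\sG\oplus\sG\sE^{(2)}$, and the composite of $\psi$ with the opposite crossing, in either order, is $tx+t'z$ for some $t,t'\in\kk^\times$.

\subsubsection*{Mirror images}
All these facts remain true if we reverse the order of all products of functors, negate the weights, and replace $\tau$ by $-\tau$ (cf.\ \cite[Section 5.6]{Lau}). The role of $\eps$ is then played by the other cap $\sF\sE\to\bone$. So each statement deduced from them has a \textbf{mirror image}, with the same proof.

\subsection{Rickard complexes}
For $m\in\mathbb Z$ let $\sK^m$ be the complex with
\[
\sE^{(a)}\sF^{(b)}\ \text{ in degree }-b,\qquad a-b=m,
\]
whose differential $d$ applies $\eps$ to the two innermost factors. We have $d^2=0$ because $\sE^{(2)}$ is the image of $\tau$, and the mate of $\tau$ kills $\sF^{(2)}$. Let $\overline\sK{}^m$ be the mirror image, which has $\sF^{(b)}\sE^{(a)}$ in degree $-b$. The \textbf{Rickard complex} and its mirror image are
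\[
\Theta_i\bone_\mu=\sK^{-\mu_i}\bone_\mu,\qquad\overline\Theta_i\bone_\mu=\overline\sK{}^{-\mu_i}\bone_\mu .
\]
Cautis and Kamnitzer work with the complex $\sT_i\bone_\mu$, equal to $\Theta_i\bone_\mu$ if $\mu_i<0$ and to $\overline\Theta_i\bone_\mu[-\mu_i]$ if $\mu_i\geq0$.

\begin{Theorem}[{\cite[Theorem 6.4]{CR}, \cite[Theorem 6.3]{CK}}]\label{thm:quoted}
Each $\Theta_i\bone_\mu:D^b(\cC_\mu)\to D^b(\cC_{s_i\mu})$ is an equivalence. The functors $\sT_i$ satisfy the braid relations up to isomorphism.
\end{Theorem}

For a reduced expression $w=s_{i_\ell}\cdots s_{i_1}$ put $\Theta_w=\Theta_{i_\ell}\cdots\Theta_{i_1}$, and define $\sT_w$ likewise. We check in Lemma \ref{lem:mirror} that $\Theta_i\simeq\overline\Theta_i$. Consequently
\begin{equation}\label{eq:norm}
\Theta_w\bone_\mu\simeq\sT_w\bone_\mu\Big[\sum_{\alpha>0,\ w\alpha<0}\max\big(0,\langle\alpha^\vee,\mu\rangle\big)\Big],
\end{equation}
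so the functor $\Theta_w$ is also independent of the reduced expression, up to isomorphism.

\begin{Remark}
The complexes displayed in \cite[Section 3.5]{HLLY} are the $\sT_i$, but the shifts in the theorems of that paper are the ones for the $\Theta_i$. (For $\fsl_2$, the complex $\sT_i\bone_\lambda$ on the highest weight lies in degree $0$.) By \eqref{eq:norm}, Theorems A and B also hold for $\sT_{w_0}$, after subtracting $\sum_{\alpha>0}\max(0,\langle\alpha^\vee,\mu\rangle)$ from $n$ and from $p$.
\end{Remark}

\subsection{Perverse equivalences}
We use the definition of \cite{CRperv}. Let $\cA_\bullet$ be a finite filtration of an abelian category $\cA$ by Serre subcategories, and let $\cT_k\subset D^b(\cA)$ consist of the complexes with cohomology in $\cA_k$. The standard t-structure induces a bounded t-structure on $\cT_k/\cT_{k-1}$ with heart $\cA_k/\cA_{k-1}$. Take similar data for $\cA'$. An equivalence $\Phi:D^b(\cA)\to D^b(\cA')$ is \textbf{perverse} with perversity $p$ if, for all $k$,
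\begin{enumerate}
\item $\Phi(\cT_k)=\cT'_k$, and
\item $\Phi[-p(k)]:\cT_k/\cT_{k-1}\to\cT_k'/\cT_{k-1}'$ is t-exact.
\end{enumerate}
The value $p(k)$ is irrelevant when these quotients vanish. The equivalences of hearts in (2) together give a bijection $\Irr(\cA)\to\Irr(\cA')$.

\section{Commutation relations}

\subsection{An acyclic complex}\label{sec:acyclic}
The complexes $\sK^m$ are known as shifted Rickard complexes. Versions of the following vanishing appear in \cite[Section 4]{Cau} and \cite[Proposition 2.31]{HRW}. We prove it by writing down a homotopy.

\begin{Lemma}\label{lem:acyclic}
If $m+\mu_i>0$ then $\sK^m\bone_\mu$ is acyclic. If $m+\mu_i<0$ then $\overline\sK{}^m\bone_\mu$ is acyclic.
\end{Lemma}

\begin{proof}
The second claim is the mirror image of the first. Put $r=m+\mu_i-1\geq0$ and define
\[
h=(\partial_{a+1}\partial_{b+1})\circ(\sE^a\eta_r\sF^b):\ \sE^{(a)}\sF^{(b)}\bone_\mu\to\sE^{(a+1)}\sF^{(b+1)}\bone_\mu,
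\]
where $\partial_{a+1}$ acts on the $\sE$'s and $\partial_{b+1}$ on the $\sF$'s. We claim that $dh+hd=(-1)^m$.

The weight between $\sE^{(a)}$ and $\sF^{(b)}$ is $\nu=\mu-b\alpha_i$, so $r-\nu_i=a+b-1$. Suppose that $a,b\geq1$. We have $\partial_{a+1}=\partial_a\tau_a$ and $\partial_{b+1}=\partial_b\tau_b$, and the cap commutes with $\partial_a\partial_b$. So \eqref{eq:bigon} gives
\[
dh=-hd+\sum_{e+g+f=a+b-2}(\partial_ax_a^e)\,\beta_g\,(\partial_by_b^f).
\]
By \eqref{eq:demazure} only the term $(e,g,f)=(a-1,0,b-1)$ survives, and it equals $(-1)^{a+b}=(-1)^m$. If $a$ or $b$ is zero then $hd=0$, and the same computation with \eqref{eq:bubble}, \eqref{eq:curlE} or \eqref{eq:curlF} gives $dh=(-1)^m$.
\end{proof}

The next proof lifts Lusztig's triple sum formula for the braid operators \cite[5.2.1]{Lus}.

\begin{Lemma}\label{lem:mirror}
We have $\Theta_i\simeq\overline\Theta_i$.
\end{Lemma}

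\begin{proof}
Place $\sE^{(a)}\sF^{(b)}\sE^{(c)}\bone_\mu$ in degree $-b$, for all $a,b,c$ with $a-b+c=-\mu_i$. The caps on the left and on the right of $\sF^{(b)}$ commute, so they make this a bounded double complex. Its row with fixed $c$ is $\sK^{-\mu_i-c}\bone_{\mu+c\alpha_i}\sE^{(c)}$, and its column with fixed $a$ is $\sE^{(a)}\overline\sK{}^{-\mu_i-a}\bone_\mu$. By Lemma \ref{lem:acyclic} these are acyclic for $c>0$ and for $a>0$ respectively. So the row $c=0$ and the column $a=0$ are both quasi-isomorphic to the total complex.
\end{proof}

In the next two subsections we work on $\cC_\mu$, put $m=-\mu_i$, and let $\sN=\sK^{m+1}\bone_\mu$. This complex is acyclic. Its term in degree $-b$ is $\sE^{(a)}\sF^{(b)}$, where from now on $a=b+m+1$.

\subsection{Rank one}\label{sec:rankone}

\begin{Lemma}\label{lem:rankone}
We have $\sE_i\Theta_i\simeq\Theta_i\sF_i[1]$.
\end{Lemma}

\begin{proof}
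In degree $-b$ the two sides are $\sE\sE^{(a-1)}\sF^{(b)}$ and $\sE^{(a)}\sF^{(b-1)}\sF$. After a change of signs, both differentials are $d$. Let $u$ be a variable, and write $\sN[u]_{<D}=\bigoplus_{0\le e<D}u^e\sN$. For large $D$, substituting an outermost dot for $u$ defines maps
\[
\sN[u]_{<D+m+1}\xrightarrow{\ u\mapsto x_1\ }\sE\Theta_i,\qquad
\sN[u]_{<D}\xrightarrow{\ u\mapsto y_1\ }\Theta_i\sF[1].
\]
These are chain maps, since the cap meets the dotted factor only when the next term of the target is zero. By \eqref{eq:basis} they are surjective. The polynomials
\[
p_a=\prod_{k=1}^a(u-x_k),\qquad p'_b=\prod_{k=1}^b(u-y_k)
\]
are monic with symmetric coefficients. By \eqref{eq:basis} and division with remainder, multiplication by $p_a$ identifies $\sZ^{-b}=\sE^{(a)}\sF^{(b)}[u]_{<D-b}$ with the first kernel in degree $-b$, and multiplication by $p'_b$ identifies it with the second. For $a,b\geq1$ we have
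\[
d\,p_a=p_{a-1}\,d\,(u-x_a),\qquad d\,p'_b=p'_{b-1}\,d\,(u-y_b),
\]
and $dx_a=dy_b$ because dots slide over the cap. So the two kernels are isomorphic to the same complex $\sZ$. As $\sN$ is acyclic, $\sE\Theta_i\simeq\sZ[1]\simeq\Theta_i\sF[1]$.
\end{proof}

\subsection{Rank two}\label{sec:ranktwo}
The use of the two-term complex $\sE_{ij}$ in the following proof is due to Cautis and Kamnitzer \cite{CK}.

\begin{Lemma}\label{lem:ranktwo}
If $(i,j)=0$ then $\Theta_i\sE_j\simeq\sE_j\Theta_i$. If $(i,j)=-1$ then $\Theta_j\Theta_i\sE_j\simeq\sE_i\Theta_j\Theta_i$.
\end{Lemma}

\begin{proof}
Put $\sG=\sE_j$. By \eqref{eq:mate} we may move $\sG$ to the middle of each term of $\Theta_i\sG$. The differential then crosses the innermost $\sE$ over $\sG$ and caps it. If $(i,j)=0$, crossing all the $\sE$'s over $\sG$ is therefore an isomorphism of complexes $\Theta_i\sG\to\sG\Theta_i$.

Let $(i,j)=-1$, so that $\Theta_i\sG\bone_\mu=\sK^{m+1}\sG\bone_\mu$. For $a\ge0$ consider the commutative square
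\[
\begin{tikzcd}[column sep=large]
\sE^{(a)}\sG\arrow[r,"\sE\psi_{a-1}"]\arrow[d,"\psi_a"']&\sE\sG\sE^{(a-1)}\arrow[d,"\psi\sE^{(a-1)}"]\\
\sG\sE^{(a)}\arrow[r,hook]&\sG\sE\sE^{(a-1)}.
\end{tikzcd}
\]
We claim that the associated sequence
\begin{equation}\label{eq:ses}
0\to\sE^{(a)}\sG\to\sE\sG\sE^{(a-1)}\oplus\sG\sE^{(a)}\to\sG\sE\sE^{(a-1)}\to0
\end{equation}
is exact. This is clear for $a\le1$, so let $a\geq2$.

\emph{On the left.} The map $\sE\psi:\sE^{(2)}\sG\to\sE\sG\sE$ is injective, since following it by the opposite crossing and then by $\tau$ gives $\tau(tx_2+t'z)=-t$. Applying this $a-1$ times shows that the top arrow is injective.

\emph{On the right.} The image of the right arrow contains that of $tx_1+t'z$. Modulo this image, $x_1^e$ is a scalar multiple of $z^e$, which preserves $\sG\sE^{(a)}$. Surjectivity now follows from \eqref{eq:basis}.

\emph{In the middle.} It remains to compare lengths on each object. Let $E,G$ be the operators induced on the Grothendieck group at $q=1$. The Serre relation says that $[E,G]$ commutes with $E$. Hence $[E^{(a)},G]=[E,G]E^{(a-1)}$, which is the required equality.

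Now compose the square with $\sF^{(b)}$ on the right. Its corners become the terms in degree $-b$ of $\Theta_i\sG$, $\sE\sG\Theta_i$, $\sG\sN$ and $\sG\sE\Theta_i$. By the first paragraph its arrows become chain maps. So \eqref{eq:ses} gives an exact sequence of complexes
\[
0\to\Theta_i\sG\to\sE\sG\Theta_i\oplus\sG\sN\to\sG\sE\Theta_i\to0 .
\]
Let $\sE_{ij}$ be the complex $\psi:\sE_i\sE_j\to\sE_j\sE_i$ in degrees $0$ and $1$. Since $\sG\sN$ is acyclic, we obtain $\Theta_i\sE_j\simeq\sE_{ij}\Theta_i$. The mirror image of this relation, with $i$ and $j$ exchanged, is $\sE_i\overline\Theta_j\simeq\overline\Theta_j\sE_{ij}$. By Lemma \ref{lem:mirror} we conclude that
\[
\Theta_j\Theta_i\sE_j\simeq\Theta_j\sE_{ij}\Theta_i\simeq\sE_i\Theta_j\Theta_i.\qedhere
\]
\end{proof}

\subsection{The half twist and the Chevalley functors}\label{sec:w0}
The following induction is the standard one for Lusztig's automorphisms, cf.\ \cite[Proposition 8.20]{Jan}. Its conclusion \eqref{eq:main} is a form of \cite[Proposition 5.9]{HLLY}.

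\begin{Proposition}\label{prop:w0}
If $w\in W$ and $j,k\in I$ satisfy $w\alpha_j=\alpha_k$, then $\Theta_w\sE_j\cong\sE_k\Theta_w$ on $D^b(\cC)$. Consequently, for all $i\in I$,
\begin{equation}\label{eq:main}
\sE_{i^*}\Theta_{w_0}\cong\Theta_{w_0}\sF_i[1].
\end{equation}
\end{Proposition}

\begin{proof}
We induct on $\ell(w)$, the case $w=1$ being trivial. Choose $i$ with $w\alpha_i<0$; then $i\ne j$. If $(i,j)=0$, then $w=w's_i$ with $\ell(w')=\ell(w)-1$ and $w'\alpha_j=\alpha_k$. If $(i,j)=-1$, the root $ws_i\alpha_j=w\alpha_i+\alpha_k$ has height at most $0$, so it is negative. Hence $w=w's_js_i$ with $\ell(w')=\ell(w)-2$ and $w'\alpha_i=\alpha_k$. In both cases Lemma \ref{lem:ranktwo} reduces the claim for $w$ to the claim for $w'$.

Now take $w=w_0s_i$, so that $w\alpha_i=\alpha_{i^*}$. Using Lemma \ref{lem:rankone}, we get
\[
\sE_{i^*}\Theta_w\Theta_i\cong\Theta_w\sE_i\Theta_i\cong\Theta_w\Theta_i\sF_i[1].\qedhere
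\]
\end{proof}

\section{On t-exactness and perversity of the half twist}\label{sec:main}

Write $\Theta=\Theta_{w_0}$. Its terms are sums of products of divided powers, so they preserve every subrepresentation.

\begin{Theorem}\label{thm:main}
Let $\cB\subset\cA$ be subrepresentations of $\cC$ such that $\cA/\cB$ is isotypic of type $\lambda$, and let $M\in\cA_\mu$. Then $H^r(\Theta M)\in\cB$, unless $\mu$ is a weight of $L(\lambda)$ and $r=-\hgt(\mu-w_0\lambda)$.
\end{Theorem}

\begin{proof}
If $\mu$ is not a weight of $L(\lambda)$, then $M\in\cB$ and all $H^r(\Theta M)$ lie in $\cB$. For the weights of $L(\lambda)$ we induct on $n=\hgt(\mu-w_0\lambda)$.

Suppose that $n=0$, so that $\mu$ is the lowest weight. Let $w_0=s_{i_\ell}\cdots s_{i_1}$ be reduced, and put $v_k=s_{i_{k-1}}\cdots s_{i_1}$. In a nonzero degree, each summand of $\Theta_{i_\ell}\cdots\Theta_{i_1}M$ involves a factor $\sF_{i_k}^{(b)}\bone_{v_k\mu}$ with $b>0$. This factor produces an object of $\cA$ of weight
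\[
v_k\big(\mu-b\,v_k^{-1}\alpha_{i_k}\big).
\]
The root $v_k^{-1}\alpha_{i_k}$ is positive, so this is not a weight of $L(\lambda)$. Hence that object lies in $\cB$, and so do all terms of $\Theta M$ outside degree $0$.

Suppose that $n>0$. Let $r\neq-n$ and put $Y=H^r(\Theta M)\in\cA_{w_0\mu}$. The Chevalley functors are exact, so \eqref{eq:main} gives
\[
\sE_{i^*}Y\cong H^{r+1}(\Theta\,\sF_iM)\qquad\text{for all }i\in I.
\]
Since $\sF_iM$ has weight $\mu-\alpha_i$ and $r+1\neq-(n-1)$, the right side lies in $\cB$. Thus the class of $Y$ in $[\cA/\cB]$ is killed by all the raising operators. Its weight is $w_0\mu\neq\lambda$, so this class is zero and $Y\in\cB$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $\cT_k\subset D^b(\cC_\mu)$ and $\cT_k'\subset D^b(\cC_{w_0\mu})$ consist of the complexes with cohomology in $\cC_k$. By Theorem \ref{thm:quoted}, $\Theta$ is an equivalence. Its inverse is its right adjoint, which is the complex formed by the adjoints of its terms. The terms of both complexes are exact and preserve $\cC_k$, so $\Theta(\cT_k)=\cT'_k$.

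Let $M\in\cC_k$ have weight $\mu$. By Theorem \ref{thm:main}, the cohomology of $\Theta M[-p(k)]$ outside degree $0$ lies in $\cC_{k-1}$. This complex is therefore isomorphic to its $H^0$ in $\cT'_k/\cT'_{k-1}$. So $\Theta[-p(k)]$ maps the heart of $\cT_k/\cT_{k-1}$ into the heart of $\cT'_k/\cT'_{k-1}$. The t-structures are bounded, so it is t-exact. This proves Theorem B, and Theorem A is the case $s=1$.
\end{proof}

\begin{Remark}
For $\fg=\fsl_2$, the proof of Theorem \ref{thm:main} uses neither part of Theorem \ref{thm:quoted}. It thus reproves the concentration in one degree found in \cite[Theorem 6.6]{CR}, which is an input to the argument of \cite{HLLY}.
\end{Remark}

\section{An application and an example}\label{sec:app}

\subsection{The cactus group action}
Assume, as in \cite{HLLY}, that $[\cC]$ is finite dimensional. We use two results about crystals.

First, if $L$ is simple then $\sE_iL$ and $\sF_iL$ are zero or have simple socles $\tilde e_iL$ and $\tilde f_iL$. These operators make $\Irr(\cC)$ a crystal isomorphic to that of $[\cC]$ \cite[Theorem 4.31]{BD}.

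Second, the Sch\"utzenberger involution $\xi_I$ of such a crystal is the unique map which exchanges the highest and lowest elements of each component and satisfies $\xi_I\tilde f_i=\tilde e_{i^*}\xi_I$. Restricting to connected subdiagrams $J\subset I$ gives involutions $\xi_J$, and sending the generator $c_J$ of the cactus group to $\xi_J$ defines an action \cite[Theorem 5.19]{HKRW}.

The next lemma shows in particular that filtrations as in Theorem B exist; compare \cite[Theorem 5.8]{Rou} and \cite[Theorem 3.6]{HLLY}.

\begin{Lemma}\label{lem:JH}
Each subquotient $\cD$ of a maximal chain of subrepresentations of $\cC$ categorifies a simple module.
\end{Lemma}

\begin{proof}
Let $L\in\cD$ be a simple object killed by all the $\sF_i$. By maximality it generates $\cD$, so every simple object of $\cD$ is, up to shift, a constituent of an object with class in the lowest weight module $U_q(\fg)[L]$. Hence every other element of $\Irr(\cD)$ has strictly larger weight than $L$. The crystal of $[\cD]$ therefore has only one lowest element.
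\end{proof}

Let $\varphi_J$ be the permutation of $\Irr(\cC)$ given by Theorem B for the restriction of $\cC$ to $J$.

\begin{Theorem}[{\cite[Theorem C]{HLLY}}]
We have $\varphi_J=\xi_J$. In particular $c_J\mapsto\varphi_J$ is an action of the cactus group.
\end{Theorem}

\begin{proof}
We may take $J=I$. For a simple object $L$ of $\cC_k$ outside $\cC_{k-1}$, the object $\varphi_I(L)$ is the only constituent of $H^*(\Theta L)$ outside $\cC_{k-1}$. So refining the filtration does not change $\varphi_I$, and we may assume that the chain is maximal.

If $L'=\tilde e_iL\neq0$, adjunction gives a nonzero map $\sF_iL'\to L$, so $L'\notin\cC_{k-1}$. The same holds for $\tilde f_i$. Hence the crystal of $\cD=\cC_k/\cC_{k-1}$ is a subcrystal of $\Irr(\cC)$, and by Lemma \ref{lem:JH} it is a single component. On it, $\varphi_I$ is induced by the exact autoequivalence
\[
\Psi=\bigoplus_\mu\Theta\bone_\mu[-\hgt(\mu-w_0\lambda_k)]
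\]
of $\cD$. This exchanges the highest and lowest weights, and $\Psi\sF_i\cong\sE_{i^*}\Psi$ by \eqref{eq:main}. Taking socles gives $\varphi_I\tilde f_i=\tilde e_{i^*}\varphi_I$.
\end{proof}

\subsection{An example}
In \cite[Lemma 3.5]{HLLY}, the passage from minimal to isotypic categorifications is made by writing an isotypic one as the Deligne product of a minimal one with an abelian category. Such a decomposition need not exist, which is a further reason to argue directly in $\cC$.

\begin{Example}
Take $\fg=\fsl_2$ and ignore gradings. Rouquier's universal categorification of $L(2)$ is linear over $\kk[x_1,x_2]^{S_2}$ \cite{Rou}. Change its base to $A=\kk[z]/(z^2)$ by $x_1+x_2\mapsto0$ and $x_1x_2\mapsto-z$. The result categorifies $L(2)$, and its weight categories are the categories of finite dimensional modules over
\[
A,\qquad B=A[x]/(x^2-z)=\kk[x]/(x^4),\qquad A .
\]
In a Deligne product with these extreme weight categories, the middle algebra would be Morita equivalent to $\kk[x,z]/(x^2,z^2)$, and $B$ is not. Theorem A holds all the same. In weight zero, $\Theta$ is the complex of bimodules $B\otimes_AB\to B$. Its cohomology is $B$ twisted by $x\mapsto-x$, in degree $-1$.
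\end{Example}

\end{document}
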